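\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bP}{\mathbb P}\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\renewcommand{\O}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ub}{\overline U}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}
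\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Fac}{Fac}\DeclareMathOperator{\Perf}{Perf}

\title{The space of stability conditions on local $\bP^1\times\bP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the total space of the canonical bundle of $\bP^1\times\bP^1$. We describe the principal component of the space of stability conditions on $X$ in terms of exceptional bundles, and prove that it is contractible. The group generated by line bundles and by twists in exceptional bundles is a mixed braid group on four strands modulo its centre. The quotient has the homotopy type of the moduli space of mirror curves. The invariant stability conditions studied by Xiong and by Bridgeland, Del Monte and Giovenzana form the fixed locus of a half twist.
\end{abstract}

\maketitle

\section{Introduction}

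Let $S$ be a del Pezzo surface and let $X$ be the total space of its canonical bundle. We are interested in the global structure of the space $\Stab(X)$ of stability conditions \cite{Br} on the derived category of sheaves supported on the zero section. For a flopping contraction, the principal component of the corresponding space covers the complement of a hyperplane arrangement \cite{To,HW}. No such description is available once there is a compact divisor. The one well understood case is $S=\bP^2$, where Bayer and Macr\`i \cite{BM} showed that the principal component is tiled by translates of the geometric chamber and is simply connected.

For $S=\bP^1\times\bP^1$ only special loci have been described. Xiong \cite{Xi} and Bridgeland, Del Monte and Giovenzana \cite{BDG} identified a two-dimensional locus of invariant stability conditions, and the latter authors stress the lack of a description of the ambient four-dimensional space. Le Floch, Pioline and Raj \cite{LPR} studied scattering diagrams on certain slices, and Hara and Hirano \cite{HH} studied stability conditions attached to non-commutative crepant resolutions. As far as we know, even simple connectedness has been open. The difficulty, absent for $\bP^2$, is that the polarisation varies, so that exceptional bundles can become unstable and the walls they define end on one another.

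In this paper we treat the whole principal component $\Stab_0(X)$ for $S=\bP^1\times\bP^1$.

\subsection{Main results}

\begin{thm}[= Theorem \ref{thm:main}]
Let $X$ be the total space of the canonical bundle of $\bP^1\times\bP^1$. Then $\Stab_0(X)$ is contractible.
\end{thm}

Let $\Gamma$ be the group of autoequivalences generated by line bundles and by the spherical twists $T_E$ in exceptional bundles $E$ on $S$. Let $\Br_{2,2}=\langle\sigma_1,\sigma_2^2,\sigma_3\rangle\subset\Br_4$ be the group of braids preserving each of the sets $\{1,2\}$ and $\{3,4\}$, and let $\Delta^2$ be the full twist.

\begin{thm}[= Theorem \ref{thm:group}]
There is an isomorphism $\Br_{2,2}/\langle\Delta^2\rangle\cong\Gamma$ given by
\[\sigma_1\mapsto -\otimes\O(1,0),\qquad \sigma_3\mapsto-\otimes\O(0,1),\qquad\sigma_2^2\mapsto T_{\O}.\]
\end{thm}

Both results rest on a decomposition of the space (Theorem \ref{thm:decomp}). We have $\Stab_0(X)\cong\bC\times\Stab_n$, where $\Stab_n$ consists of stability conditions in which a point has central charge $-1$. The space $\Stab_n$ is tiled by the $\Gamma$-translates of the geometric chamber, but the walls fall into infinitely many orbits. We show that $\Stab_n$ is the disjoint union of
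\begin{itemize}
\item[(i)] an open set $\cC$, built from the chambers and from the cyclic quiver with four vertices and double arrows;
\item[(ii)] the translates of sets $\Sigma(J)$, where $J$ is an exceptional bundle of rank $>1$ or an orthogonal pair of exceptional bundles.
\end{itemize}
The key point is that $J$ is the set of members of largest rank in a \emph{unique} geometric helix (with a small modification for line bundles). In the chart given by this helix, $\Sigma(J)$ lies over a pointed convex cone. So the sets $\Sigma(J)$ can be deleted, in order of decreasing rank, without changing the homotopy type. What remains is homotopy equivalent to a complex with a single orbit of tetrahedra.

The use of the geometric chamber follows \cite{BM,BrK3}. We also rely on a convexity result of Li \cite{Li}, and on the work of Bousseau \cite{Bou} and of Nordskova and Van den Bergh \cite{NV} on helices.

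\subsection{Further consequences}

The mirror curves of $X$ are $x+A/x+y+B/y=u$. The smooth ones with $AB\neq0$ are parameterised, up to scale, by the orbifold $[M_{0,5}/(\bZ_2\times\bZ_2)]$, which is a classifying space for $\Br_{2,2}/\langle\Delta^2\rangle$.

\begin{cor}
The homotopy quotient of $\Stab_0(X)$ by $\Gamma$ is homotopy equivalent to the moduli orbifold of mirror curves.
\end{cor}

The braid $\sigma_2^2\sigma_1\sigma_2^2\sigma_3$ is conjugate to the half twist $\Delta$. We will see that it rotates the cyclic quiver by a half turn, so it acts on $\Stab_0(X)$ as the involution used in \cite{BDG,Xi}. By Smith theory an involution of a contractible manifold has connected fixed locus.

\begin{cor}
The connected family of invariant stability conditions described in \cite{BDG,Xi} is the entire fixed locus of this involution in $\Stab_0(X)$.
\end{cor}

We do not prove that $\Stab(X)$ is connected. Our arguments use that $S$ is homogeneous and that the Euler form of $X$ is even, so they do not apply as they stand to other del Pezzo surfaces.

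\section{Hearts and the geometric chamber}

In this section we fix notation and introduce the open sets from which the space is built.

\subsection{Conventions and notation}

We work over $\bC$. Let $S=\bP^1\times\bP^1$ and $K=\O(-2,-2)$, and let $\pi\colon X\to S$ be the total space of $K$. Let $D\subset D^b(X)$ consist of the complexes supported on $S$. We view $D^b(S)$ inside $D$ by pushforward, so that $K_0(D)=K_0(S)$ and
\begin{equation}\label{eq:ext}
\Ext^k_X(F,G)=\Ext^k_S(F,G)\oplus\Ext^{3-k}_S(G,F)^*.
\end{equation}
Put $\deg=-K\cdot c_1$ and $\mu=\deg/\rk$. The Euler form of $D$ is $\langle F,G\rangle=\rk F\deg G-\deg F\rk G$. It takes even values, and the class $\delta$ of a point lies in its kernel. We write $\chi$ for the Euler form of $S$.

We use the following facts from \cite{KO}; see also \cite[\S3]{NV}. An exceptional object on $S$ is a shift of a $\mu$-stable bundle with coprime rank and degree. It is spherical in $D$. For an exceptional pair of bundles $(E,F)$ the complex $\RHom_S(E,F)$ lies in a single degree, $0$ or $1$, and $\chi(E,F)=\langle E,F\rangle$. The pair is \emph{orthogonal} if this complex vanishes, which happens exactly when $E$ and $F$ have the same rank and degree.

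The elements of $\Gamma$ are Fourier--Mukai autoequivalences of $D^b(X)$ which act on $X\setminus S$ by line bundles. We put $a=-\otimes\O(1,0)$, $b=-\otimes\O(0,1)$ and $t=T_\O$.

Stability conditions $\sigma=(Z,\cP)$ on $D$ are assumed to have the support property. We call $\sigma$ \emph{normalised} if $Z(\delta)=-1$, and then write $Z=-r+i\theta$. The imaginary part lies in the three-dimensional space $\Theta=\delta^\perp$. We give it coordinates $\omega=(\omega_1,\omega_2)$ and $\beta$ by
\[\theta(\O(m,n))=\omega_1m+\omega_2n-\beta .\]
We regard $\omega$ as a real divisor class, ample when $\omega_1,\omega_2>0$, with slope function $\mu_\omega$. Two normalised stability conditions are \emph{equivalent} if they have the same $\theta$ and the same heart $\cP(0,1]$.

For small $\eta\in\Theta$ let $\sigma_\eta$ be the deformation of $\sigma$ with central charge $Z+i\eta$. We use these standard consequences of the support property without comment.
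\begin{itemize}
\item A small change of $r$ gives an equivalent stability condition.
\item For a fixed object and small $\eta$, the Harder--Narasimhan (HN) filtration for $\sigma_\eta$ refines that for $\sigma$. For an object of the finite length category $\cP(1)$ it is computed inside $\cP(1)$.
\item Near $\sigma$, stability of objects of class $\delta$ is governed by a finite arrangement of hyperplanes $\eta(v)=0$, where $v\in K_0(D)$ and $\theta(v)=0$.
\end{itemize}

\subsection{Finite length hearts}

Let $\cA\subset D$ be a finite length heart containing an object of class $\delta$. Define $V(\cA)$ to be the set of normalised stability conditions with $\cA\subset\cP(0,2)$. It is open, because $\cA$ has four simple objects, and it is a union of equivalence classes. An object of $\cA$ is \emph{$\theta$-semistable} if $\theta$ vanishes on it and is non-negative on its subobjects.

\begin{lemma}\label{lem:V}
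For $\sigma\in V(\cA)$, the category $\cP(1)$ consists of the $\theta$-semistable objects of $\cA$. The map $\theta\colon V(\cA)\to\Theta$ is onto, and each fibre is a single equivalence class, convex in $r$. Hence the preimage of a contractible submanifold of $\Theta$ is contractible.
\end{lemma}

\begin{proof}
The categories $\cA\cap\cP(1,2)$ and $\cA\cap\cP(0,1]$ form a torsion pair in $\cA$. We have $\theta<0$ on the nonzero objects of the first and $\theta\geq0$ on the second. So this pair, and its tilt $\cP(0,1]$, are determined by $\theta$. The description of $\cP(1)$ follows. Taking $r$ positive on the simple objects realises any $\theta$, with $\cA=\cP(\frac12,\frac32)$.

Take two points of a fibre. For some $\eps>0$ both satisfy $\cA\subset\cP(\eps,2-\eps)$, and hence $\cP(1-\eps,1+\eps)\subset\cA$. As they also share a heart, their slicings are at distance less than $1$. Li \cite[\S2]{Li} proves that stability conditions with the same imaginary part, and with slicings at distance less than $1$, are joined by a straight segment of equivalent stability conditions.
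\end{proof}

\subsection{The geometric chamber}\label{sec:geom}

Let $U$ be the set of normalised stability conditions in which all $\O_x$, $x\in S$, are stable of phase $1$. The argument of \cite[\S10]{BrK3} and \cite[\S3]{BM} applies unchanged and gives the following for $\sigma\in U$. The class $\omega$ is ample. The heart $\cP(0,1]$ is the tilt $\Coh^\theta$ of the category of sheaves, generated by the sheaves of dimension $\leq1$, the $\mu_\omega$-semistable sheaves with $\theta>0$, and the shifts $F[1]$ of those with $\theta\leq0$. A stable object of phase $1$ is some $\O_x$ or such an $F[1]$. Since $\omega\cdot K<0$, the $\mu_\omega$-semistable sheaves are $\O_S$-modules.

The collection $(\O,\O(1,0),\O(0,1),\O(1,1))$ pulls back to a tilting bundle on $X$. In the resulting finite length heart, $\O_x$ is $\theta$-stable exactly when $\omega$ is ample and $\theta(\O)>0>\theta(\O(-1,-1))$. Twists of this cone by line bundles cover $\{\omega\text{ ample}\}$, so Lemma \ref{lem:V} shows that $U$ is contractible. Let $\Stab_n$ be the component of the space of normalised stability conditions containing $U$, and $\Stab_0(X)$ the component of $\Stab(X)$ containing it.

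If $\gamma\in\Gamma$ and $\gamma U$ meets $U$, then $\gamma$ takes points to points, so it is given by a line bundle. Thus the translates $\gamma U$, which we call \emph{chambers}, are equal or disjoint, and the stabiliser of $U$ is $\Pic(S)=\langle a,b\rangle$. Twists act trivially on the kernel of the Euler form, and the only line bundles that do so are the $\O(m,m)$. Hence
\begin{equation}\label{eq:dagger}
\text{a product of twists which preserves $U$ and fixes a $\theta$ with $\omega$ ample is trivial.}
\end{equation}

The collection $(\O,\O(1,0),\O(1,1),\O(2,1))$ gives a heart $\cA_0$ with simple objects
\[s_1=\O,\qquad s_2=\O(-1,0)[1],\qquad s_3=\O(1,-1)[1],\qquad s_4=\O(0,-1)[2].\]
Its quiver is the cycle with double arrows: $\Ext^1(s_{i+1},s_i)=\bC^2$ for $i\in\bZ_4$. Let $\cA_0'$ be its image under the exchange of the factors of $S$. Computing on simple objects gives
\begin{equation}\label{eq:rot}
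\cA_0=ta\,\cA_0',\qquad\cA_0'=tb\,\cA_0,
\end{equation}
and shows that $\iota=tatb$ sends $s_i$ to $s_{i+2}$. We call the hearts $\gamma\cA_0$ \emph{standard}.

Divide $\Theta$ into four cones according to which of the sums $\theta(s_1+\dots+s_k)$, $0\leq k\leq3$, is least. This is the normal fan of a tetrahedron. Over the interior of the $k$-th cone the stable objects of class $\delta$ are the uniserial ones with socle $s_{k+1}$. The cone $k=0$ is
\begin{equation}\label{eq:cone}
\theta(\O)>0,\qquad\omega_1>0,\qquad\theta(\O(0,-1))<0,
\end{equation}
and its preimage in $V(\cA_0)$ lies in $U$. By \eqref{eq:rot} the four preimages lie in the four distinct chambers $U$, $tU$, $\iota U$ and $\iota tU$.

An object is \emph{homogeneous} if its isomorphism class is fixed by $\mathrm{SL}_2\times\mathrm{SL}_2$. Spherical objects are homogeneous, and homogeneous sheaves on $S$ are locally free. The group fixes $V(\cA_0)$ pointwise and acts trivially on $K_0(D)$, so it acts trivially on $\Stab_n$. It has no nontrivial finite quotient, so the stable factors of a homogeneous object are homogeneous.

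\section{The boundary of the geometric chamber}

In this section we classify the points of $\Ub$ with $\theta\neq0$, and deduce that the closed chambers cover $\Stab_n$.

\subsection{Degenerate polarisations}

\begin{prop}\label{prop:nef}
Let $\sigma\in\Ub$ with $\theta\neq0$ and $\omega$ not ample. Then $\sigma\in V(\cA)$ for a standard heart $\cA$. If $\omega_1=0$ and $-\omega_2<\beta<0$, then $\sigma\in V(a^m\cA_0)$ for all $m$.
\end{prop}

\begin{proof}
Choose a general $\eta$ with $\sigma_{\eps\eta}\in U$ for small $\eps>0$, and write $\theta_\eps$ and $\cP_\eps$ for its data. Suppose $\omega=0$. Then there are arbitrarily large $|m|$, with $\eps$ correspondingly small, such that $\theta_\eps(\O(m,m))=0$. For these $\O(m,m)[1]\in\cP_\eps(1)$, which is absurd because $r(\O(m,m))=m^2+O(m)$.

So, by symmetry and twisting, we may assume $\omega_1=0$ and $-\omega_2<\beta\leq0$. If $\beta=0$ we twist by a power of $a$ to arrange that $\theta_\eps(s_1),\theta_\eps(s_2)>0$. In both cases $\theta_\eps$ satisfies \eqref{eq:cone}. Thus $\cA_0\subset\cP_\eps(0,2)$, and $\cA_0\subset\cP[0,2]$.

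Let $R$ be a homogeneous $\sigma$-stable object of integer phase, shifted to lie in $\Coh^{\theta_\eps}$. If a line bundle $L$ has $\theta_\eps(L)>0>\theta_\eps(L\otimes K)$, then by slope stability and Serre duality $\RHom(\pi^*L,R)$ lies in degrees $0$ and $1$. This applies to every $\O(m,1)$, and to every $\O(m,0)$ if $\beta<0$. Let $p\colon X\to\bP^1$ be the projection to the first factor. The complex $p_*R(0,-1)$ is homogeneous, so it is a vector bundle in degree $0$. The same holds for $p_*R$ if $\beta<0$. But
\[0=\theta(R)=-\beta\,\rk p_*R+(\omega_2+\beta)\rk p_*R(0,-1).\]
If $\beta<0$ this forces $R=0$. Then the $s_i$ have no factors of phase $0$ or $2$, so $\sigma\in V(\cA_0)$, and likewise $\sigma\in V(a^m\cA_0)$.

Now let $\beta=0$. Then $p_*R(0,-1)=0$, so every such $R$ lies in $\cW=\thick(s_1,s_2)$. A phase $2$ HN factor of $s_i$ lies in $\cW\cap\cP_\eps(1,2)\subset\cA_0[1]$, so it vanishes. Hence $\cA_0\subset\cP[0,2)$.

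A simple object of a heart contained in $\cP[0,2)$ lies in $\cP[0,1)$ or in $\cP[1,2)$. The simple tilt which shifts it by $[1]$ or by $[-1]$ respectively is again contained in $\cP[0,2)$. Tilting in this way at $s_1$ and $s_3$ gives $a\cA_0$ or $T_{s_1}a\cA_0$. This standard heart has the same values of $\theta$ on its simple objects, and the first two of them generate $\cW$. The numbers $r_i=r(s_i)$ change by
\[(r_1,r_2)\mapsto(r_2+2\min(r_1,0),\,-r_1).\]
Tilting at $s_2$ and $s_4$ realises the inverse map. After perturbing $r$ we may assume $r_1+r_2\neq0$, and then the orbit of $(r_1,r_2)$ meets the positive quadrant. So we reach a standard heart $\cA\subset\cP[0,2)$ with $\cA\cap\cW\subset\cP(1)$. A phase $0$ HN factor of a simple object of $\cA$ lies in $\cW\cap\cP(0)\subset\cA[-1]$, so it vanishes. Hence $\sigma\in V(\cA)$.
\end{proof}

\subsection{Ample polarisations}

We say that $\sigma$ is \emph{in good position} if $\omega$ is ample and $\sigma_{\eps\rk}\in U$ for small $\eps>0$. Let $\cM$ be the category of torsion-free $\mu_\omega$-semistable sheaves on $S$ with $\theta=0$, and put $\cT=\cM\cap\cP(1)$.

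\begin{prop}\label{prop:good}
Let $\sigma$ be in good position. There is an exceptional collection $I$ of at most two $\mu_\omega$-stable bundles in $\cM$, and a basic tilting object $T=\bigoplus T_j$ in their extension closure $\cM_I$, such that $\cT=\Fac T\subset\cM_I$. Moreover:
\begin{itemize}
\item[(i)] the equivalence class of $\sigma$ is determined by $\theta$ and $T$;
\item[(ii)] the stable factors of $\O_x$ are a non-homogeneous object $Q_x$ of multiplicity one, and $|I|$ spherical objects of $\thick(I)$ with multiplicities $\rk T_j$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\cP_\eps$ for the slicing of $\sigma_{\eps\rk}$. By Section \ref{sec:geom}, $\cM$ consists of the objects with $\theta=0$ which lie in $\cP_\eps(0,1)$ for all small $\eps$. This has three consequences. The category $\cT$ is closed under subobjects in $\cP(1)$, and contains all proper subobjects of $\O_x$. Each sheaf of $\cM$ has a subsheaf in $\cT$ with quotient in $\cM\cap\cP(0)$. A homogeneous simple object of $\cP(1)$ is $F$ or $F[1]$ with $F\in\cM$ locally free, and so admits no nonzero map from $\O_x$.

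Every nonzero $F\in\cT$ has a nonzero map to each $\O_y$, whose kernel in $\cP(1)$ is again in $\cT$. By induction on length, the stable factors of $F$ occur in $\O_y$ for all $y$. The stable objects with this property form a finite invariant set, so they are homogeneous. Therefore the sum $G$ of the proper subobjects of $\O_x$ is itself proper, and $Q_x=\O_x/G$ is simple and not homogeneous. For $F\in\cT$ we get $\Hom(F,Q_x)=0$.

The $\mu_\omega$-stable bundles in $\cM$ generate under extensions an abelian category $\cM_0$ of finite length. It contains each homogeneous sheaf of $\cM$, since the singular set of the Jordan--H\"older graded sheaf is canonical \cite[\S8.2]{HL} and hence empty. So $\cT\subset\cM_0$. On $\cM_0$ we have $\Ext^2_S=0$ and $\Ext^1_X=\Ext^1_S$, because $\omega\cdot K<0$. For $F\in\cT$ we have $\Ext^1_S(F,\O_x)=0$, and therefore
\begin{equation}\label{eq:G}
\Hom(F,G)=\Hom(F,\O_x),\qquad\Ext^1_S(F,G)=0 .
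\end{equation}

Let $I$ be the set of $\mu_\omega$-stable factors of $G$. By \eqref{eq:G} each $F\in\cT$ embeds in a sum of copies of $G$, so $\cT\subset\cM_I$. The hereditary category $\cM_I$ consists of the nilpotent representations of a quiver. The representation $G$ is rigid, so its orbit is dense. As it is nilpotent and has full support, the quiver has no oriented cycles. Thus $I$ is an exceptional collection.

Suppose $I$ contained an exceptional triple. Then $\theta$ would be proportional to $\chi(v,-)$, where $v$ generates the left orthogonal of the triple in the unimodular lattice $K_0(S)$. So $\chi(v,v)=\pm1$. But $\rk v=\chi(v,\delta)=0$, so $\chi(v,v)=-c_1(v)^2$ is even. Hence $|I|\leq2$.

If $\cM_I$ is semisimple then $\cT=\cM_I$. Otherwise the quiver is a Kronecker quiver with an even number $m\geq2$ of arrows. The torsion class $\cT$ has full support, and is cut out by the condition that all HN slopes $r/\rk$ be positive. It does not change when $r$ is perturbed, so the cut avoids the closed cone of imaginary roots. Hence $\cT=\Fac T$, where $T$ is a sum of two consecutive preprojective or preinjective modules.

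A composition series of $G$ in $\cP(1)$ lies in $\cT$. Its factors are therefore the simple objects of the tilted heart $\operatorname{mod}\End(T)\subset D^b(\cM_I)$. Their multiplicities are $\dim\Hom(T_j,G)=\rk T_j$, which proves (ii). For (i), consider the variant of $\Coh^\theta$ in which the sheaves of $\cM$ are not shifted. It lies in $\cP[0,1]$, and $\cP(0,1]$ is its tilt at the torsion-free class $\cM\cap\cP(0)=\cM\cap\cT^\perp$.
\end{proof}

So $I$ is empty (and $\sigma\in U$), or a single bundle, or an orthogonal pair, or we are in the \emph{Kronecker case}. The classes of $I$ and $\delta$ are linearly independent, since $\chi(v,v)>0$ for a nonzero class $v$ of rank $0$ in the span of $I$. In the Kronecker case the two summands of $T$ have different ranks. Taking the larger one gives a bijection
\begin{equation}\label{eq:bij}
\{\text{tilting objects of }\cM_I\}\longrightarrow\{\text{non-simple exceptional objects of }\cM_I\}.
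\end{equation}

\begin{lemma}\label{lem:oneside}
In the Kronecker case, let $s$ be the spherical factor of $\O_x$ of smaller multiplicity. Then $\Ext^1_X(Q_x,s)=0$ or $\Ext^1_X(s,Q_x)=0$.
\end{lemma}

\begin{proof}
The class $\cT$ contains the injectives of $\cM_I$. By \eqref{eq:G}, $G$ is the injective representing the exact functor $\Hom(-,\O_x)$. So $\RHom_S(F,Q_x)=0$ for all $F\in\cM_I$. If $F$ is indecomposable and not injective then $\Hom(G,F)=0$, and by \eqref{eq:ext} the complex $\RHom_X(Q_x,F)$ lies in degree $2$. Now $s$ is either the smaller summand of a preprojective $T$, or $F[1]$ with $F\notin\cT$. In the first case $\Ext^1_X(Q_x,s)=0$. In the second $\Ext^1_X(s,Q_x)=\Ext^2_X(Q_x,s)^*=0$.
\end{proof}

\subsection{Crossing walls}

A \emph{point object} at $\sigma$ is an object $\gamma\O_x$ with $\sigma\in\gamma\Ub$.

\begin{prop}\label{prop:cover}
\begin{itemize}
\item[(i)] The closed chambers form a locally finite cover of $\Stab_n$, and $\Stab_0(X)\cong\bC\times\Stab_n$.
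\item[(ii)] Let $\sigma\in\Ub$ with $\omega$ ample. There is a product of twists $\gamma$, fixing $\theta$, such that $\gamma\sigma$ is in good position. It preserves the associated category $\thick(I)$, and every point object at $\gamma\sigma$ is S-equivalent to some $\O_x$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take a very general point $\sigma$ of a codimension one face of $U$. If $\omega$ is not ample, there is a chamber on the other side by Proposition \ref{prop:nef}. Suppose $\omega$ is ample, and let $M\subset\O_x$ be a proper nonzero subobject in $\cP(1)$. Approaching from $U$ shows that $\theta(H^{-1}M)\leq0\leq\theta(H^0M)$, so both numbers vanish. As $M$ is not a zero-dimensional sheaf, $\theta$ vanishes on a class of nonzero rank. So the face is transverse to the direction $\rk$.

The duality $R\mathcal Hom(-,\O_X)[3]$ preserves $U$, normalises $\Gamma$ and reverses this direction. So we may assume that $\sigma$ is in good position. As $\sigma$ is very general, $I=\{E\}$, and $\O_x$ has subobject $E^{\oplus h}$ and quotient $Q_x$, where $h=\rk E$. Then $T_E\O_x$ has subobject $Q_x$ and quotient $E^{\oplus h}$, and $\Hom(E,T_E\O_x)=0$. So $T_E\O_x$ is stable on the other side of the face, which therefore lies in $T_EU$.

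Since the walls are locally finite, the union of the closed chambers is open and closed in $\Stab_n$. The existence of a semistable object of class $\delta$ is a closed condition and implies $Z(\delta)\neq0$. So $\Stab_0(X)=\bC\cdot\Stab_n$. No element of $\Gamma$ sends the points of $S$ to nontrivially shifted points, since it fixes the nearby points of $X\setminus S$. So no nonzero shift preserves $\Stab_n$, and the product decomposition follows.

(ii) We may assume $\sigma\notin U$. Near $\sigma$ the chambers form a fan in the plane $\Theta/\bR\theta$. List them cyclically as $\gamma_0U,\dots,\gamma_kU=U$, where $\gamma_0=1$ and $\gamma_{j+1}=\gamma_jT_{E_j}^{\pm1}$ with $\theta(E_j)=0$. Let $C_j$ be the sector occupied by $U$ at $\gamma_j^{-1}\sigma$. The twist $T_{E_j}$ fixes the line $E_j^\perp$ and preserves its sides, so the sectors $C_j$ follow one another around the plane. By \eqref{eq:dagger} $\gamma_k=1$, so they make at least one full turn. Their boundary rays are transverse to $\rk$, so some $C_j$ contains $\rk$ in its interior. Put $\gamma=\gamma_j^{-1}$.

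Point objects of adjacent chambers are S-equivalent by the proof of (i). The spherical objects defining the walls through $\gamma\sigma$ are homogeneous subquotients of point objects, so they lie in $\thick(I)$. As $\gamma$ is a product of twists in these objects and their inverses, it preserves $\thick(I)$.
\end{proof}

\section{Helices}

In this section we treat the points with $\theta=0$, and attach a canonical helix to each exceptional bundle of rank greater than one.

\subsection{Geometric helices}

A \emph{geometric helix} \cite{BS} is a sequence of bundles $(E_i)_{i\in\bZ}$ with $E_{i-4}=E_i\otimes K$ and non-decreasing slopes, in which any four consecutive terms form a full exceptional collection. Put $h_i=\rk E_i$. The thread $E_1,\dots,E_4$ pulls back to a tilting bundle on $X$, and defines a finite length \emph{helix heart}, in which $\O_x$ has dimension vector $(h_i)$. The simple objects $s_i=F_i[k_i]$ form the dual collection, with $s_1=E_1$ and $s_4=E_0[2]$. As $\RHom_S(E_i,s_i)=\bC$ we have $0\leq k_i\leq2$, and
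\begin{equation}\label{eq:slopes}
k_i=0\implies\mu(F_i)\geq\mu(E_i),\qquad k_i=2\implies\mu(F_i)\leq\mu(E_{i-4}).
\end{equation}

The quiver has vertex set $\bZ_4$ and no loops or $2$-cycles. Its exchange matrix $b_{ij}=\langle s_i,s_j\rangle$ is even, is independent of the thread, and satisfies $\sum_jb_{ij}h_j=0$. \emph{Mutation} at a vertex $k$, called tilting in \cite{BS}, gives a new geometric helix with the mutated quiver. Only the bundles at the vertex $k$ change, and their new rank is
\begin{equation}\label{eq:mut}
h_k'=\textstyle\sum_j\max(b_{kj},0)\,h_j-h_k .
\end{equation}

Let $R$ be the completion of $H^0(X,\O_X)$ at the singular point, and let $\hat X\to\operatorname{Spec}R$ be the base change of $X$. We abbreviate non-commutative crepant resolution to NCCR, and use the following results.
\begin{itemize}
\item[(A)] Any two geometric helices are related by mutations, twists by line bundles, reindexing, and reordering of orthogonal pairs \cite[Theorem 1.1]{Bou}, \cite[Theorem 1.3]{NV}.
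\item[(B)] Every NCCR of $R$ is Morita equivalent to the endomorphism algebra of the tilting bundle of a geometric helix on $\hat X$ \cite[Theorem 1.1]{NV}.
\item[(C)] A reflexive $R$-module with Cohen--Macaulay endomorphism ring is a summand of a module giving an NCCR \cite[\S\S4--5]{IW1}. The endomorphism algebra of a tilting bundle on $\hat X$ is an NCCR \cite[\S4]{IW2}.
\end{itemize}
The equivalence in (B) can be taken $R$-linear. Indeed, an automorphism of $R$ lifts to the blow-up $\hat X$ and permutes the tilting bundles of helices, since by rigidity these are determined by their restrictions to $S$. On the punctured spectrum an $R$-linear Morita equivalence is given by a line bundle. So every basic module giving an NCCR comes from a geometric helix.

\begin{prop}\label{prop:nccr}
\begin{itemize}
\item[(i)] Every exceptional bundle, and every orthogonal pair, is contained in a geometric helix.
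\item[(ii)] Let $\sigma\in\Stab_n$ have $\theta=0$. There is a geometric helix such that $\cP(1)$ is a $\Gamma$-translate of the heart of each of its threads.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $E$ be the bundle, or the sum of the pair. Its restriction to a smooth anticanonical curve is semistable \cite{KO}. Induction on $n$ and Serre duality give $H^1(S,\mathcal End(E)\otimes K^n)=0$ for all $n$. So the module of sections of $\pi^*E$ over $\hat X\setminus S$ has Cohen--Macaulay endomorphism ring. By (C) and (B) it is a summand of the module of a helix. An indecomposable graded module is determined up to shift by its completion, so the summands of $E$ belong to that helix.

(ii) We may assume $\sigma\in\Ub$. Then $\cP(1)$ is a finite length heart containing every $\O_x$. Let $R_1,\dots,R_4$ be its simple objects. Apply Rickard's construction \cite[\S5]{Ri} in the derived category of torsion modules over a completed helix algebra. It gives objects $I_j$ with $\RHom(R_i,I_j)=\bC^{\delta_{ij}}$ and $\Ext^{>0}(I_i,I_j)=0$. The $R_i$ generate $D$, so each $I_j$ is a bounded complex of finite sums of indecomposable injectives. Matlis duality turns the $I_j$ into a generator $P=\bigoplus P_j$ of $D^b(\hat X)$ with $\RHom(P_j,R_i)=\bC^{\delta_{ij}}$ and $\Ext^{>0}(P,P)=0$.

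For each closed point, $\RHom(P,\O_x)$ lies in degree $0$. So $P$ is a tilting bundle. By (B) and (C) there is an $R$-linear autoequivalence $\Phi$ of $D^b(\hat X)$ taking the heart $\cA$ of any chosen thread of some helix to $\cP(1)$. It preserves the ranks of the projectives, and hence $\delta$. Since $V(\cA)$ meets $U$ by Lemma \ref{lem:thread} below, and $\Phi V(\cA)$ is a connected set containing $\sigma$, the set $\Phi U$ meets some chamber $\gamma U$. Then $\gamma^{-1}\Phi$ takes points to points, so it is given by a line bundle.
\end{proof}

\begin{lemma}\label{lem:thread}
Let $\cA$ be a helix heart, and let $\theta=\deg-\beta\rk$ with $\mu(E_0)<\beta<\mu(E_1)$. Then $U$ and $V(\cA)$ have the same fibre over $\theta$.
\end{lemma}

\begin{proof}
For $\sigma\in U$ over $\theta$, stability of the bundles $F_i$ and \eqref{eq:slopes} give $s_i\in\cP(0,2)$. Both fibres are single equivalence classes.
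\end{proof}

\subsection{The members of largest rank}

If $b_{ij}=0$ then the rows $i$ and $j$ of the exchange matrix are equal or opposite, because the vectors $(\rk s_i,\deg s_i)$ are primitive. In the first case we call $i$ and $j$ \emph{twins}. Applying \eqref{eq:slopes} to a thread starting at $i$ shows that twins are exactly the vertices of orthogonal pairs in the helix. So twins have equal ranks. Call a vertex \emph{top} if its rank is $h=\max h_i$.

\begin{lemma}\label{lem:top}
If $h>1$, there is either one top vertex or a pair of twin top vertices. Mutation at a top vertex lowers its rank.
\end{lemma}

\begin{proof}
Call the data $(b_{ij},h_i)$ good if $h=1$, or if the conclusion holds and the mutations at the top vertices are good. This is a recursion on $\sum h_i$. By (A) it is enough to show that mutation at any vertex $k$ preserves goodness. This is clear if $k$ is top, including when $h=1$. So suppose $h_k<h$.

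If $b_{kj}\neq0$ for a top vertex $j$, then \eqref{eq:mut} and the relation $\sum_ib_{ki}h_i=0$ give $h_k'\geq2h-h_k>h$. So $k$ becomes the only top vertex, and the new data are good.

Otherwise row $k$ is opposite to the row of each top vertex. There is only one top vertex $j$, since three proportional rows would force all four to be proportional. After mutation $j$ and $k$ are twins, so they are the top vertices. The data are symmetric in $j$ and $k$, so mutation at either returns the original data up to relabelling.
\end{proof}

A \emph{block} $J$ is either a single exceptional bundle of rank $>1$, or an orthogonal pair of exceptional bundles of any rank.

\begin{prop}\label{prop:unique}
Let $J$ be a block of rank $h>1$. Up to reordering, there is a unique geometric helix whose top vertices are given by $J$.
\end{prop}

\begin{proof}
For existence take a helix containing $J$, and mutate at top vertices outside $J$ until there are none.

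For uniqueness take a thread starting with $J$, and let $N$ be the sum of its other members. This is a tilting object of ${}^\perp J\subset D^b(S)$. We claim that $\End(N)$ is hereditary. This is clear if $|J|=2$. If $J=\{E_1\}$ we must show that $\Ext^2_S(s_4,s_2)=0$. Put $\chi_{ij}=\chi(E_i,E_j)$. The numbers $\chi_{01}$ and $\chi_{12}$ are even and positive. So $s_2=F[1]$, where $F$ is the kernel of $E_1^{\oplus\chi_{12}}\to E_2$, and $\Ext^2_S(s_4,s_2)=\Ext^1_S(E_0,F)$. From $\chi_{ij}=h_ih_j(\mu(E_j)-\mu(E_i))$ we get
\[\chi_{02}=(h_2\chi_{01}+h_0\chi_{12})/h_1\leq\chi_{01}+\chi_{12}\leq\chi_{01}\chi_{12}.\]
So $\chi(E_0,F)\geq0$. As $(E_0,F)$ is an exceptional pair, the claim follows.

The quiver $Q$ of $\End(N)$ is therefore the helix quiver with $J$ removed. No vertex has arrows both to and from $J$, so $Q$ has no isolated vertex and is connected. The summands of $N$ form a slice in a transjective component $\bZ Q$ of the Auslander--Reiten quiver of ${}^\perp J$. Every tilting object with hereditary endomorphism algebra lies in a shift of this component \cite{Hap}. So it suffices to show that all objects of the component outside the slice have rank $>h$.

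We prove by induction that an object $\tau^{-1}Y$ after the slice has rank greater than $h$, and greater than the ranks of its immediate predecessors. By the mesh relation, its rank is the sum of the ranks of the successors of $Y$, with multiplicities $\geq2$, minus $\rk Y$. Suppose $Y$ has a successor after the slice. Then the largest rank $m$ of a successor exceeds both $h$ and $\rk Y$, so $\rk\tau^{-1}Y\geq2m-\rk Y>m$. Otherwise $Y$ is a source of the slice. Then the relation $\sum_jb_{ij}h_j=0$ shows that the sum over the successors equals the contribution of $J$, which is at least $2h$. So $\rk\tau^{-1}Y\geq2h-\rk Y>h$. The objects before the slice are treated dually.
\end{proof}

Let $\cA(J)$ be the heart of the thread of this helix which starts with $J$. By \cite{HP}, up to twist and symmetry there are just two geometric helices of line bundles. One gives $\cA_0$, and the other has the thread $(\O(1,0),\O(0,1),\O(1,1),\O(2,2))$. An orthogonal pair $J$ of line bundles is a twist of the first two members of this thread, and we define $\cA(J)$ by the corresponding twist of the thread. Then $J$ is the only orthogonal pair of simple objects of $\cA(J)$. Proposition \ref{prop:nccr} and Lemma \ref{lem:top} now give the following.

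\begin{cor}\label{cor:zero}
If $\sigma\in\Stab_n$ has $\theta=0$, then $\cP(1)$ is standard or is a translate of some $\cA(J)$.
\end{cor}

\section{The decomposition}

In this section we combine the two classifications, and reduce the topology of $\Stab_n$ to that of the open set
\[\cC=\bigcup_{\gamma\in\Gamma}\gamma\big(U\cup V(\cA_0)\big).\]

\subsection{The sets $\Sigma(J)$}

Let $J$ be a block of rank $h$, and put $c(J)=(h,|J|)$. We order such pairs lexicographically. The members of $J$ are simple in $\cA(J)$, and $\bigoplus_{E\in J}E^{\oplus h}$ is a subobject of $\O_x$. Let $N_x$ be the quotient, and define
\[C(J)=\{\theta\in\Theta:\theta(J)=0,\ N_x\text{ is $\theta$-semistable}\},\qquad\Sigma(J)=V(\cA(J))\cap\theta^{-1}(C(J)).\]
By homogeneity these sets do not depend on $x$. The set $C(J)$ is a closed convex cone, and it contains no line because all the other simple objects occur in $N_x$. By Lemma \ref{lem:thread} it contains $\theta_J=\langle E,-\rangle$, where $E\in J$. The same lemma, and convexity of the stability of $\O_x$, show that $\Sigma(J)\subset\Ub$. Call a point of $\Sigma(J)$ \emph{inner} if it lies over the relative interior of $C(J)$.

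To a point object at $\sigma$ attach the pair $(h,n)$, where $h$ is the largest multiplicity of a stable factor and $n$ is the number of factors attaining it. Let $c(\sigma)$ be the largest such pair. If $J$ has rank $>1$, then dimension vectors show that $c(\sigma)\leq c(J)$ on $V(\cA(J))$, with equality on $\Sigma(J)$.

\begin{lemma}\label{lem:Sigma}
\begin{itemize}
\item[(i)] The vector $\theta_J$ is in the relative interior of $C(J)$. The inner points of $\Sigma(J)$ are exactly the stability conditions in good position with $I=J$.
\item[(ii)] Let $J=\{E\}$. The nonzero boundary points of $C(J)$ are exactly those $\theta$ with $\theta(E)=0$ for which $\omega$ is ample and $E$ is strictly $\mu_\omega$-semistable. Over them Proposition \ref{prop:cover}(ii) leads to the Kronecker case, with $E\in\cM_I$.
\item[(iii)] Let $J=\{E\}$, and let $\sigma\in\Sigma(J)$ have $\theta\neq0$. Every $\sigma'$ near $\sigma$ with $c(\sigma')=c(J)$ lies in $\Sigma(J)$.
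\end{itemize}
\end{lemma}

\begin{proof}
If $|J|=2$ then $C(J)$ is the ray through $\theta_J$. The points over it are in good position by Lemma \ref{lem:thread}, and have $I=J$. The converse follows from Proposition \ref{prop:good}(i).

Let $J=\{E\}$, and take $\sigma\in\Sigma(J)$ with $\theta\neq0$. As $h>1$, Proposition \ref{prop:nef} shows that $\omega$ is ample. Apply Proposition \ref{prop:cover}(ii). The stable factor $E$ lies in $\thick(I)$, so $E\in\cM_I$. Since $c(\sigma)=(h,1)$ there are two possibilities. The first is that $I=\{E\}$. Then $E$ is $\mu_\omega$-stable, $N_x$ is stable, and $\sigma$ itself is in good position. The second is the Kronecker case. Then $h$ exceeds the ranks in $I$, so $E$ is strictly semistable, and $N_x$ is not stable.

On the boundary of $C(J)$ in the plane $E^\perp$ the object $N_x$ is not stable, so $E$ is strictly semistable there. But $E$ is stable for $\theta_J$. By linearity of the slope inequalities, $\theta_J$ is interior, $E$ is stable over the interior, and $E$ is unstable for the ample classes outside $C(J)$. With Proposition \ref{prop:good}(i), this proves (i) and (ii).

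For (iii), a $\sigma'$-stable factor of multiplicity $h$ must be $E$, so $\theta'(E)=0$. This is enough if $\sigma$ is inner. Otherwise let $s$ and $Q$ be the other $\sigma$-stable factors of the point object. The line $\theta'(s)=0$ cuts $E^\perp$ into two half-planes. Off this line, $Q$ and the copies of $s$ make up a single $\sigma'$-stable factor. This requires $\Ext^1(Q,s)\neq0$ if $\theta'(s)>0$, and $\Ext^1(s,Q)\neq0$ if $\theta'(s)<0$. By Lemma \ref{lem:oneside} only one half-plane can occur, and it must be the one containing $C(J)$.
\end{proof}

An inner point of $\gamma\Sigma(J)$ determines $\gamma J$, as the set of spherical factors of its point objects. It also determines $\gamma U$, as the adjacent chamber in which $\theta>0$ on $\gamma J$. The stabiliser of $U$ is $\Pic(S)$, and $\cA(J\otimes L)=\cA(J)\otimes L$ by Proposition \ref{prop:unique}. So
\begin{equation}\label{eq:inner}
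\gamma\Sigma(J),\ \gamma'\Sigma(J')\text{ share an inner point}\implies\gamma U=\gamma'U,\quad\gamma\cA(J)=\gamma'\cA(J'),\quad\gamma\Sigma(J)=\gamma'\Sigma(J').
\end{equation}

\subsection{Reduction to $\cC$}

\begin{thm}\label{thm:decomp}
The space $\Stab_n$ is the disjoint union of $\cC$ and the distinct sets $\gamma\Sigma(J)$. Apart from $\Sigma(J)$ itself, $V(\cA(J))$ meets only those $\gamma\Sigma(J')$ with $c(J')<c(J)$. The inclusion $\cC\subset\Stab_n$ is a homotopy equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: the sets cover.} By Corollary \ref{cor:zero} and Propositions \ref{prop:nef} and \ref{prop:cover} we need only consider $\sigma$ in good position. If $I$ is empty then $\sigma\in U$. If $I$ is a line bundle $L$, then by Proposition \ref{prop:good}(i) $\sigma$ lies on the wall $\theta(L)=0$ of $V(\cA_0\otimes L)$. If $I$ is a block, use Lemma \ref{lem:Sigma}(i).

For the Kronecker case fix $\theta$ and $I$. Let $E\in\cM_I$ be a non-simple exceptional object. By Lemma \ref{lem:Sigma}(ii), $\theta$ is on the boundary of $C(\{E\})$. A product of twists $\gamma_E$ moves the fibre of $\Sigma(\{E\})$ over $\theta$ into good position, with the same $I$ and with some tilting object $T(E)$. The larger summand of $T(E)$ has rank $\rk E$.

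Suppose $T(E)=T(E')$. Then $\gamma_E\Sigma(\{E\})$ and $\gamma_{E'}\Sigma(\{E'\})$ share a point over $\theta$, and so share an inner point by Lemma \ref{lem:Sigma}(iii). By \eqref{eq:inner} and \eqref{eq:dagger} we get $\gamma_E=\gamma_{E'}$, and then $E=E'$. So $E\mapsto T(E)$ is injective. There are finitely many $E$ of each rank, so \eqref{eq:bij} shows that it is onto. Hence every point in the Kronecker case lies in some $\gamma_E\Sigma(\{E\})$.

\emph{Step 2: if $\gamma\Sigma(J')$ meets $V=V(\cA(J))$ and $c(J')\geq c(J)$, then $\gamma\Sigma(J')=\Sigma(J)$.} As $V$ is open it contains an inner point of $\gamma\Sigma(J')$. The stable factors of a point object there lie in $\cA(J)$. If $J'$ has rank $>1$, comparing their multiplicities with the dimension vector of $\delta$ gives $c(J')=c(J)$ and $\gamma J'=J$. If $J'$ has rank $1$ there are three factors. The non-homogeneous one is not simple in $\cA(J)$, so the other two are. They are orthogonal, so again $\gamma J'=J$.

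Thus $\gamma\theta_{J'}=\theta_J$. By \eqref{eq:inner} it suffices to show that the fibre of $\gamma\Sigma(J')$ over $\theta_J$ lies in $V$. This is immediate if $|J|=2$. If $|J|=1$, consider the set of interior points of $\gamma C(J')$ over which $\gamma\Sigma(J')$ lies in $V$. It is open and nonempty. Let $\theta$ be an interior limit point, and take $\sigma\in V$ over $\theta$. Then $\sigma$ is a limit of inner points of $\gamma\Sigma(J')$, so $c(\sigma)=c(J)$. By Step 1, $\sigma$ lies in some $\gamma''\Sigma(J'')$ with $c(J'')=c(J)$. By Lemma \ref{lem:Sigma}(iii) and \eqref{eq:inner} this set is $\gamma\Sigma(J')$. So our set is also closed, and it contains $\theta_J$.

Similarly $\gamma\Sigma(J')$ does not meet $V(\cA_0)$. If it did, $\gamma J'$ would be a pair of opposite vertices of the cyclic quiver, and no stable object is supported on the other pair. It does not meet $U$ either, as its point objects are not stable. This proves the first two assertions.

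\emph{Step 3.} Let $M_c$ be the union of $\cC$ and the sets $\gamma\Sigma(J)$ with $c(J)\leq c$. By Step 2 it is also the union of $\cC$ and the corresponding $\gamma V(\cA(J))$. So $M_c$ is open, and each $\gamma\Sigma(J)$ with $c(J)=c$ is closed in it, with a neighbourhood $\gamma V(\cA(J))$ meeting none of the others.

The set $\Theta\setminus C(J)$ is star-shaped about $-\theta_J$. By Lemma \ref{lem:V}, both $V(\cA(J))$ and $V(\cA(J))\setminus\Sigma(J)$ are contractible. So adding $\gamma\Sigma(J)$ is a homotopy pushout along a homotopy equivalence. A compact set is covered after finitely many such additions, so $\cC\subset\Stab_n$ is a weak equivalence of manifolds.
\end{proof}

\section{The braid group and contractibility}

In this section we replace $\cC$ by a cell complex, and use it to identify $\Gamma$ and to prove the main theorem.

\subsection{The dual complex}

The \emph{strata} of $\cC$ are the chambers, together with the preimages in $V(\cA)$, for $\cA$ standard, of the relatively open cones of positive codimension in the tetrahedral fan. They are contractible by Lemma \ref{lem:V}. By \eqref{eq:rot}, the standard hearts $\cA$ with $V(\cA)\cap U\neq\emptyset$ are the twists of $\cA_0$ and $\cA_0'$ by line bundles.

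Two strata which meet are equal. A stratum of codimension one is a translate of
\begin{itemize}
\item the wall $\theta(\O)=0$, $\omega$ ample, between $U$ and $tU$; or
\item the wall $\omega_1=0$, $-\omega_2<\beta<0$, between $U$ and $\iota U$; or
\item the mirror image of the latter, between $U$ and $\iota'U$, where $\iota'=tbta$.
\end{itemize}
These do not depend on the heart used, by Propositions \ref{prop:good}(i) and \ref{prop:nef}. On a stratum of codimension two in $\Ub\cap V(\cA_0)$, the spherical factors of $\O_x$ are $\{s_1,s_2\}$, $\{s_3,s_4\}$ or $\{s_4,s_1\}$. They determine the heart among the twists of $\cA_0$ and $\cA_0'$. In codimension three the heart is $\cP(1)$.

Let $\cK$ be the complex with one $k$-simplex for each stratum of codimension $k$. The closure of a stratum in $\cC$ is a manifold with corners with contractible interior, so it is contractible. The nerve theorem for the cover by closed chambers, with Theorem \ref{thm:decomp}, gives
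\[\cK\simeq\cC\simeq\Stab_n .\]

The group $\Gamma$ acts on $\cK$ as follows.
\begin{itemize}
\item There is one orbit of vertices, with stabiliser $\langle a,b\rangle\cong\bZ^2$.
\item There is one orbit of tetrahedra. The element $\iota^2$ preserves $U$ and $\cA_0$, so it is trivial, and the stabiliser is $\langle\iota\rangle\cong\bZ_2$.
\item Each triangle lies in a single tetrahedron, so the triangles form two free orbits.
\item There are three orbits of edges. The first is free, and the others have stabilisers $\langle a\rangle\times\langle\iota\rangle$ and $\langle b\rangle\times\langle\iota'\rangle$.
\end{itemize}
For the last point, $\iota a\iota^{-1}$ preserves $U$ and the wall, so it is a power of $a$. It acts as $a$ on $X\setminus S$, so it equals $a$.

Let $\tilde\Gamma$ be the fundamental group of the homotopy quotient of $\cK$ by $\Gamma$. As $\cK$ is connected, $\tilde\Gamma\to\Gamma$ is onto with kernel $\pi_1(\cK)$. The $1$-skeleton gives generators $a,b,t,\iota,\iota'$, subject to the relations in the stabilisers. The triangles give $\iota=tatb$ and $\iota'=tbta$. So
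\begin{equation}\label{eq:pres}
\tilde\Gamma=\big\langle a,b,t\ \big|\ ab=ba,\ (at)^2=(ta)^2,\ (bt)^2=(tb)^2,\ (tatb)^2=1\big\rangle .
\end{equation}

By \cite{Man}, $\Br_{2,2}$ is generated by $a=\sigma_1$, $b=\sigma_3$ and $t=\sigma_2^2$, subject to the first three relations and $[ata^{-1},btb^{-1}]=1$. In this group $(tatb)^2=\Delta^2$. The extra relation holds in \eqref{eq:pres}. Indeed the last relation of \eqref{eq:pres} says that $(a^{-1}b)\,t\,(a^{-1}b)^{-1}=(ata)^{-1}t^{-1}(btb)^{-1}$, and the right side commutes with $t$. Hence $\tilde\Gamma\cong\Br_{2,2}/\langle\Delta^2\rangle$.

\subsection{Faithfulness}

Let $C\subset S$ be the toric boundary, a cycle of four lines. We compare twists on $X$ with twists on $C$. The degeneration used here is of the kind considered by Seidel \cite{Se2}.

\begin{lemma}\label{lem:curve}
Let $w$ be a word in the twists $T_L^{\pm1}$ in line bundles on $S$, and let $w_C$ be the same word in the twists $T_{L|_C}^{\pm1}$ of $\Perf(C)$. If $w(F)\cong F'$ in $D$ for line bundles $F$ and $F'$, then $w_C(F|_C)$ is a shift of $F'|_C$.
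\end{lemma}

\begin{proof}
Let $N$ be the sum of a thread of a geometric helix, and put $B=\End_S(N)$. Then
\[\Ext^*_X(N,N)=B\oplus B^*[-3],\qquad\Ext^*_C(N|_C,N|_C)=B\oplus B^*[-1],\]
and both are trivial extension algebras. Give $B$ weight $0$ and $B^*$ weight $1$. On $X$ the $A_\infty$-products preserve weight, because $\bC^*$ scales the fibres, so the higher products vanish. On $C$ the product $m_k$ lowers weight by $k-2$. Replacing it by $u^{k-2}m_k$, with $u$ of weight $1$, gives a weight-graded $A_\infty$-algebra over $\bC[u]$. Its fibre at $u=1$ is the algebra on $C$. Its fibre at $u=0$ is the algebra on $X$, with degrees lowered by twice the weight.

Line bundles are complexes of projective $B$-modules, so they define graded twisted complexes over this algebra. Twists are cones of evaluation maps and commute with specialising $u$. So there is a graded twisted complex $M$ with fibres $w(F)$ and $w_C(F|_C)$.

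After a shift of degree and weight there is a homogeneous isomorphism $F'\to M$ at $u=0$. The obstructions to lifting it over $\bC[u]$ lie in the negative weight part of $\Ext^*(F',F')$, which is zero. The cone of a lift is acyclic at $u=0$, and hence acyclic by the graded Nakayama lemma. Now set $u=1$.
\end{proof}

\begin{thm}\label{thm:group}
The map $\Br_{2,2}/\langle\Delta^2\rangle\cong\tilde\Gamma\to\Gamma$ is an isomorphism.
\end{thm}

\begin{proof}
Choose a smooth point $p_i$ on each component of $C$, such that $\O(1,0)|_C=\O(p_1+p_3)$ and $\O(0,1)|_C=\O(p_2+p_4)$. The twist in $\O_{p_i}$ is tensoring by $\O(p_i)$. Let $w$ be a word in $a,b,t$ which is trivial in $\Gamma$. It is a word in the twists $T_{\O(m,n)}$ composed with a line bundle. By Lemma \ref{lem:curve}, the same word in $T_{\O_{p_1}}T_{\O_{p_3}}$, $T_{\O_{p_2}}T_{\O_{p_4}}$ and $T_{\O_C}$ fixes each $\O(m,n)|_C$ up to shift.

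Let $Y$ be the torus $\bR/4\bZ\times\bR/\bZ$, punctured at the four points $(k+\frac12,\frac12)$. Lekili and Polishchuk \cite{LP} identify $\Perf(C)$ with the split-closed exact Fukaya category of $Y$. Here $\O_C$ is the horizontal circle at height $0$, and the $\O_{p_i}$ are the vertical circles at the integers. Spherical twists act on curves as Dehn twists \cite[\S17]{Se1}. Isomorphic objects have isotopic curves, as Floer cohomology computes geometric intersection numbers. So the corresponding word in Dehn twists fixes the curve of each $\O(m,n)|_C$.

Divide $Y$ by the translation $(2,0)$. The result is a twice-punctured torus with a chain of three curves, and $a$, $b$, $t$ descend to the Dehn twists $\sigma_1$, $\sigma_3$, $\sigma_2^2$ in this chain. The resulting homomorphism from $\Br_4$ to the mapping class group has central kernel, by the Birman--Hilden theorem \cite[\S9.4]{FM}. So the braid $w$ commutes with $\sigma_2$, $\sigma_1\sigma_2\sigma_1^{-1}$ and $\sigma_3\sigma_2\sigma_3^{-1}$ modulo the centre. By exponent sums it commutes with them exactly. They generate $\Br_4$, so $w\in\langle\Delta^2\rangle$.
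\end{proof}

\subsection{Contractibility}

\begin{thm}\label{thm:main}
The space $\Stab_0(X)$ is contractible.
\end{thm}

\begin{proof}
By Proposition \ref{prop:cover} it suffices to prove that $\cK$ is contractible. It is simply connected by Theorem \ref{thm:group}. Let $\Gamma'\subset\Gamma$ be the image of the pure braid group. It has index $4$ and is isomorphic to $\pi_1(M_{0,5})$. So it is torsion-free, and has a finite two-dimensional classifying space of Euler characteristic $2$.

Consider the homotopy quotient of $\cK$ by $\Gamma'$. The vertices contribute tori, and the edges with infinite stabiliser contribute annuli or M\"obius bands. There are also $4$ free edges, and $2$ tetrahedra attached along their $1$-skeleta. Attaching such a tetrahedron is homotopy equivalent to attaching three discs. So the quotient is homotopy equivalent to a finite $2$-complex, with fundamental group $\Gamma'$ and Euler characteristic $-4+6=2$.

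Apply Schanuel's lemma to the cellular chain complexes of the universal covers of the two $2$-complexes. It gives $H_2(\cK)\oplus\bZ[\Gamma']^n\cong\bZ[\Gamma']^n$ for some $n$. By Kaplansky's theorem a surjective endomorphism of $\bZ[\Gamma']^n$ is injective, so $H_2(\cK)=0$. Thus $\cK$ is homotopy equivalent to a simply connected acyclic $2$-complex, and is contractible.
\end{proof}

\end{document}
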